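\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Co}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Ll}{\mathcal L_s}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Nonlocal minimal graphs with arbitrary exterior data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
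We solve the Dirichlet problem for nonlocal minimal graphs for every measurable exterior datum in every open set $\Omega$ of finite measure. For bounded $\Omega$, uniqueness holds for all data if and only if $C^\infty_c(\Omega)$ is dense in $W^{s,1}(\Omega)$, and in that case the subgraph of the solution is the only locally $s$-minimal set with the given datum. We also characterize the Lipschitz sets on which all solutions belong to $W^{s,1}(\Omega)$. These include the $C^{1,\alpha}$ sets with $\alpha>s$, over which every nonlocal minimal graph is bounded. This answers a question of Cozzi and Lombardini.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Let $n\ge1$ and $s\in(0,1)$, and write $\Co E$ for the complement of a set $E$. Caffarelli, Roquejoffre \& Savin \cite{CRS} defined the \emph{$s$-perimeter} of $E\subseteq\R^{n+1}$ in an open set $\mathcal O$ by
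$$
\Per_s(E,\mathcal O):=\Ll(E\cap\mathcal O,\Co E)+\Ll(E\setminus\mathcal O,\mathcal O\setminus E),
\qquad \Ll(A,B):=\int_A\int_B\frac{dX\,dY}{|X-Y|^{n+1+s}}.
$$
The set $E$ is \emph{locally $s$-minimal} in $\mathcal O$ if, for every open $\mathcal O'\Subset\mathcal O$, the quantity $\Per_s(E,\mathcal O')$ is finite and cannot be lowered by modifying $E$ inside $\mathcal O'$. We consider the case in which $\mathcal O$ is a cylinder $\Omega^\infty:=\Omega\times\R$, outside of which $E$ is the subgraph of a given function $\varphi:\Co\Omega\to\R$.

A locally $s$-minimal set with this datum always exists, by a result of Lombardini \cite{L}. Dipierro, Savin \& Valdinoci \cite{DSV} proved that it is a subgraph $\Sg_u:=\{(x,z):z<u(x)\}$ when $\Omega$ is bounded and smooth and $\varphi$ is continuous, and Cabr\'e \& Cozzi \cite{CC} proved that such graphs are smooth in $\Omega$. The work closest to ours is that of Cozzi \& Lombardini \cite{CL}, who introduced a fractional area functional $\F$. For a bounded Lipschitz set $\Omega$, they showed in \cite[Theorem~1.3]{CL} that $\F$ has a unique minimizer with datum $\varphi$, provided that
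\begin{equation}\label{tail}
\int_\Omega\int_{\Omega_r\setminus\Omega}\frac{|\varphi(y)|}{|x-y|^{n+s}}\,dy\,dx<\infty,
\qquad\text{where } \Omega_r:=\{y:\dist(y,\Omega)<r\},
\end{equation}
with $r$ a large multiple of $\diam(\Omega)$. They obtained uniqueness among all sets when $\partial\Omega$ is of class $C^2$ and $\varphi$ is bounded in a large ball \cite[Theorem~1.11]{CL}. In \cite[Remark~5.4(i)]{CL} they asked whether a minimizer, or at least a local minimizer, exists with no assumption on $\varphi$, and whether the sets constructed in \cite{L} are always subgraphs. To our knowledge these questions have remained open. For instance, the recent existence theory of Bucur \& Lombardini \cite{BL} for the obstacle problem still assumes \eqref{tail} with $r$ large.

We answer both questions. Having removed all hypotheses on $\varphi$, we also determine the bounded sets $\Omega$ on which the problem is uniquely solvable, and the Lipschitz sets on which the solution is always a minimizer in the whole of $\Omega$.

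\subsection{Definitions and main results}

We work in the generality of \cite{CL}. Let $g:\R\to(0,1]$ be even and continuous, with $\lambda:=\int_0^\infty tg(t)\,dt<\infty$. Set $G(t):=\int_0^tg$, $\G(t):=\int_0^tG$, and
$$
\F(u,\Omega):=\iint_{\R^{2n}\setminus(\Co\Omega)^2}\G\left(\frac{u(x)-u(y)}{|x-y|}\right)\frac{dx\,dy}{|x-y|^{n-1+s}}.
$$
Throughout, $\Omega\subseteq\R^n$ is a non-empty open set, and a \emph{datum} is any measurable function $\varphi:\Co\Omega\to\R$. We denote by $\W^s_\varphi(\Omega)$ the set of functions $u:\R^n\to\R$ with $u|_\Omega\in W^{s,1}(\Omega)$ and $u=\varphi$ in $\Co\Omega$. Functions and sets that agree almost everywhere are identified.

\begin{defn}[\cite{CL}]
If $\Omega$ is bounded and Lipschitz, $u\in\W^s_\varphi(\Omega)$ is a \emph{minimizer} of $\F$ in $\Omega$ when $\F(u,\Omega)-\F(v,\Omega)\le0$ for all $v\in\W^s_\varphi(\Omega)$, the difference being taken under the integral sign. For general $\Omega$, a measurable $u:\R^n\to\R$ is a \emph{local minimizer} in $\Omega$ when it is a minimizer in every Lipschitz open set $\Omega'\Subset\Omega$.
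\end{defn}

Existence requires no condition on the datum and no regularity of $\partial\Omega$.

\begin{theorem}\label{existence}
Let $\Omega$ have finite measure. For every datum $\varphi$ there exists a local minimizer $u$ of $\F$ in $\Omega$ with $u=\varphi$ in $\Co\Omega$. It is locally bounded in $\Omega$.
\end{theorem}

Uniqueness is governed by the density property
\begin{equation}\tag{D}\label{D}
C^\infty_c(\Omega)\text{ is dense in }W^{s,1}(\Omega).
\end{equation}

\begin{theorem}\label{uniqueness}
For a bounded open set $\Omega$, the following are equivalent:
\begin{enumerate}[label=$(\roman*)$,leftmargin=*]
\item $\Omega$ satisfies \eqref{D};
\item every datum admits exactly one local minimizer;
\item every datum taking at most two values admits exactly one local minimizer.
\end{enumerate}
These statements hold if $\Ha^{n-s}(\partial\Omega)=0$. They are equivalent to $\Ha^{n-s}(\partial\Omega)=0$ if, for some $c>0$,
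\begin{equation}\label{mdens}
|\Omega\cap B_r(x)|\ge cr^n\quad\text{for all }x\in\partial\Omega\text{ and }r\in(0,1].
\end{equation}
\end{theorem}

In particular, the problem is uniquely solvable in every bounded Lipschitz set. In the von Koch snowflake, it is uniquely solvable for all data exactly when $s<2-\log4/\log3$.

The next result says precisely when \eqref{tail} can be deleted from the existence and uniqueness statement of \cite[Theorem~1.3]{CL}. For $A,B\subseteq\R^n$, let $L(A,B):=\int_A\int_B|x-y|^{-n-s}\,dx\,dy$.

\begin{theorem}\label{global}
For a bounded Lipschitz open set $\Omega$, the following are equivalent:
\begin{enumerate}[label=$(\roman*)$,leftmargin=*]
\item for every datum $\varphi$, the functional $\F$ has a unique minimizer in $\W^s_\varphi(\Omega)$;
\item for every datum, the local minimizer belongs to $L^1(\Omega)$;
\item there is a constant $C_0\ge0$ such that
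\begin{equation}\label{curv}
L(A,\Co\Omega)\le L(A,\Omega\setminus A)+C_0|A|\quad\text{for every measurable }A\subseteq\Omega.
\end{equation}
\end{enumerate}
These statements hold if $\partial\Omega$ is of class $C^{1,\alpha}$ with $\alpha\in(s,1]$. For $n\ge2$, they fail for cubes and for a convex set of class $C^{1,s}$. In every bounded Lipschitz set, a unique minimizer in $\W^s_\varphi(\Omega)$ exists as soon as \eqref{tail} holds for some $r>0$.
\end{theorem}

Inequality \eqref{curv} says that removing $A$ from $\Omega$ lowers the $n$-dimensional $s$-perimeter by at most $C_0|A|$. It is thus a variational upper bound on the fractional mean curvature of $\partial\Omega$.

\subsubsection{Geometric framework}
The $s$-perimeter corresponds to $g(t)=g_s(t):=(1+t^2)^{-\frac{n+1+s}2}$. In this case Theorem~\ref{existence} produces a smooth nonlocal minimal graph, and uniqueness extends to competitors that are not subgraphs.

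\begin{theorem}\label{geometric}
Let $\Omega$ be a bounded open set satisfying \eqref{D} and let $\varphi$ be any datum. There is exactly one locally $s$-minimal set in $\Omega^\infty$ that agrees with the subgraph of $\varphi$ outside $\Omega^\infty$. It is the subgraph of a function $u$ that is smooth in $\Omega$. If $\partial\Omega$ is of class $C^{1,\alpha}$ with $\alpha\in(s,1]$, then $u$ is bounded in $\Omega$.
\end{theorem}

Thus, over a smooth set, $u$ stays bounded however fast $\varphi$ blows up at $\partial\Omega$. By Theorems~\ref{uniqueness} and~\ref{global}, hypothesis \eqref{D} is necessary, and for $n\ge2$ the exponent $\alpha=s$ is not allowed. We do not address sets of infinite measure.

\subsection{Organization of the paper}
Section~\ref{sec:aux} collects auxiliary results, and Section~\ref{sec:bounds} contains interior estimates that depend only on the measure of level sets.

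Theorem~\ref{existence} is proved in Section~\ref{sec:exist}. As in Miranda's theory of generalized solutions of the minimal surface equation (see \cite[Chapter~16]{G}), we first allow the limit of approximate solutions to be infinite. The set where it equals $+\infty$ supports a Hardy inequality with constant one. Inserting this inequality back into the approximate problems shows that this set is negligible.

Theorem~\ref{uniqueness} is proved in Section~\ref{sec:uniq}. The main step is to construct, outside an arbitrary bounded open set, a two-valued datum whose action on $\Omega$ almost cancels. Sections~\ref{sec:geom} and~\ref{sec:global} contain the proofs of Theorems~\ref{geometric} and~\ref{global}.

\section{Auxiliary results}\label{sec:aux}

\subsection{Notation and elementary inequalities}
We write $J(x):=|x|^{-n-s}$, $d\mu:=J(x-y)\,dx\,dy$, and
$$
\delta v(x,y):=v(x)-v(y),\qquad [v]_A:=\iint_{A\times A}|\delta v|\,d\mu,\qquad a_u(x,y):=G\left(\frac{\delta u(x,y)}{|x-y|}\right).
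$$
Thus $\|v\|_{W^{s,1}(\Omega)}=\|v\|_{L^1(\Omega)}+[v]_\Omega$. We will use the coarea formula
$$
[v]_A=2\int_\R L\big(A\cap\{v>\tau\},A\cap\{v\le\tau\}\big)\,d\tau
$$
and its analogue in $\R^{n+1}$. The space $W^{s,1}_c(\Omega)$ consists of the functions of $W^{s,1}(\R^n)$ with compact support in $\Omega$. By mollification, $C^\infty_c(\Omega)$ is dense in it. We also set
$$
\kappa(x):=\int_{\Co\Omega}J(x-y)\,dy\quad\text{for }x\in\Omega,\qquad I:=\sup_{x\in\R^n}\int_\Omega|x-y|^{1-n-s}\,dy.
$$
We have $\kappa\le C\dist(\cdot,\partial\Omega)^{-s}$, and $I<\infty$ when $|\Omega|<\infty$.

Let $\ell:=\int_0^\infty g$. The function $a_u$ is antisymmetric and $|a_u|\le\ell$. For $t\ge0$ we have $0\le t(\ell-G(t))=t\int_t^\infty g\le\lambda$. Hence, if $\psi$ is non-decreasing and $1$-Lipschitz and $v=\psi(u)$ at the points $x$ and $y$, then
\begin{equation}\label{coerc}
a_u\,\delta v\ge G\left(\frac{|\delta v|}{|x-y|}\right)|\delta v|\ge\max\big\{0,\ \ell|\delta v|-\lambda|x-y|\big\}.
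\end{equation}
Moreover, splitting the integral at $|x|=M$, we get
\begin{equation}\label{satur}
\int_{\R^n}\big(\ell-G(M/|x|)\big)J(x)\,dx\le CM^{-s}\quad\text{for all }M>0.
\end{equation}

\subsection{Known facts}
A measurable $u:\R^n\to\R$ is a \emph{weak solution} in $\Omega$ if
\begin{equation}\label{weak}
\iint_{\R^{2n}}a_u\,\delta v\,d\mu=0
\end{equation}
for all $v\in C^\infty_c(\Omega)$. Since $a_u$ is bounded, \eqref{weak} then holds for all $v\in W^{s,1}_c(\Omega)$. We use the following results of \cite{CL}.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} If $\Omega$ is bounded and Lipschitz and $\varphi$ is bounded, then $\F$ has a minimizer in $\W^s_\varphi(\Omega)$, and it is bounded \cite[Theorems~1.3 and~1.4]{CL}.
\item\label{F2} Let $\Omega$ be bounded and Lipschitz. A function of $\W^s_\varphi(\Omega)$ is a minimizer if and only if it is a weak solution. Every weak solution satisfies \eqref{weak} for all $v\in\W^s_0(\Omega)$ \cite[Corollaries~2.22 and~2.18]{CL}.
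\item\label{F3} Let $g=g_s$ and let $\Omega$ be any open set. Then $u$ is a local minimizer in $\Omega$ if and only if $\Sg_u$ is locally $s$-minimal in $\Omega^\infty$. In that case $u\in C^\infty(\Omega)$ and $H_s[\Sg_u](x,u(x))=0$ for $x\in\Omega$, where
$$
H_s[E](X):={\rm P.V.}\int_{\R^{n+1}}\frac{\chi_{\Co E}(Y)-\chi_E(Y)}{|X-Y|^{n+1+s}}\,dY.
$$
This is \cite[Theorem~1.10]{CL}, which relies on \cite{CC}.
\end{enumerate}
By \ref{F2}, local minimizers are exactly the weak solutions in $W^{s,1}_\loc(\Omega)$. From now on we call them \emph{solutions}. If $u$ is a solution, so are $-u$ and $u+t$ for $t\in\R$.

\subsection{The density property}
The first lemma is elementary. The reduction of \eqref{D} to the approximation of a constant also appears in Dyda \& Kijaczko \cite{DK}.

\begin{lemma}\label{cutoffs}
For a bounded open set $\Omega$, the following are equivalent:
\begin{enumerate}[label=$(\alph*)$,leftmargin=*]
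\item property \eqref{D} holds;
\item there are Lipschitz functions $\eta_j:\R^n\to[0,1]$, compactly supported in $\Omega$, with $\eta_j\to1$ a.e.\ in $\Omega$ and $[\eta_j]_\Omega\to0$;
\item there is no constant $C_P$ such that
\begin{equation}\label{poinc}
\|v\|_{W^{s,1}(\Omega)}\le C_P[v]_\Omega\quad\text{for all }v\in W^{s,1}_c(\Omega).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Approximating the constant $1$ shows that $(a)$ implies $(c)$. Under $(c)$, there are $w_j\in C^\infty_c(\Omega)$ with $\|w_j\|_{L^1}=|\Omega|$ and $[w_j]_\Omega\to0$. As $|w_j|$ has mean $1$, we get $\||w_j|-1\|_{L^1(\Omega)}\le|\Omega|^{-1}\diam(\Omega)^{n+s}[w_j]_\Omega\to0$. A subsequence of $\min\{|w_j|,1\}$ then satisfies $(b)$.

Under $(b)$, for every bounded $v\in W^{s,1}(\Omega)$ we have $\eta_jv\in W^{s,1}_c(\Omega)$, $\eta_jv\to v$ in $L^1(\Omega)$, and
$$
[v-\eta_jv]_\Omega\le\iint_{\Omega\times\Omega}(1-\eta_j(x))|\delta v|\,d\mu+\|v\|_{L^\infty}[\eta_j]_\Omega\to0.
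$$
Bounded functions are dense in $W^{s,1}(\Omega)$ by truncation, so $(a)$ follows.
\end{proof}

The second half of the next proof is the usual boxing argument; compare \cite{PS}.

\begin{lemma}\label{hausdorff}
Let $\Omega$ be bounded. If $\Ha^{n-s}(\partial\Omega)=0$, then \eqref{D} holds. Under \eqref{mdens}, the converse is true.
\end{lemma}

\begin{proof}
Given $\eps\in(0,1)$, cover $\partial\Omega$ by finitely many balls $B_{r_i}(x_i)$ with $\sum r_i^{n-s}<\eps$. Let $\zeta_i(x):=\min\{1,(2-|x-x_i|/r_i)_+\}$ and $\eta:=\chi_\Omega(1-\max_i\zeta_i)$. Then $\eta$ is Lipschitz with compact support in $\Omega$, and $\|1-\eta\|_{W^{s,1}(\Omega)}\le\sum\|\zeta_i\|_{W^{s,1}(\R^n)}\le C\eps$. Lemma~\ref{cutoffs} gives \eqref{D}.

Conversely, assume \eqref{D} and \eqref{mdens}. By the coarea formula, there are $\tau_j\in(1/4,3/4)$ such that $E_j:=\{\eta_j>\tau_j\}\Subset\Omega$ satisfies $L(E_j,\Omega\setminus E_j)\le[\eta_j]_\Omega$. Also, $|\Omega\setminus E_j|\to0$. Take $j$ so large that $|\Omega\setminus E_j|<c/2$. For $x\in\partial\Omega$, the ratio $|E_j\cap B_r(x)|/|\Omega\cap B_r(x)|$ vanishes for small $r$ and exceeds $1/2$ at $r=1$. So it equals $1/2$ for some ball $B=B_{r_x}(x)$ with $r_x<1$, and \eqref{mdens} gives $r_x^{n-s}\le CL(B\cap E_j,B\cap\Omega\setminus E_j)$. By Vitali's lemma, the $(n-s)$-dimensional Hausdorff content of $\partial\Omega$ is at most $C[\eta_j]_\Omega$. Hence it is zero, and so is $\Ha^{n-s}(\partial\Omega)$.
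\end{proof}

\section{A priori bounds}\label{sec:bounds}

\noindent
The local bound of \cite[Proposition~3.3]{CL} involves the $L^1$ norm of the solution, which we will not control. We therefore run De Giorgi's iteration with two-sided truncations. Related Caccioppoli inequalities were used by Kim \cite{K} to study removable singularities. In this section, constants depend only on $n$, $s$, and $g$, and $B_R$ is a ball with arbitrary center.

\begin{lemma}\label{cacc}
Let $u$ be a solution in $\Omega$, let $B_R\Subset\Omega$, and let $\eta:\R^n\to[0,1]$ be Lipschitz and vanish outside $B_R$. For $t\in\R$ and $h>0$, set $v:=\min\{(u-t)_+,h\}$ and $A:=\{u>t\}\cap\{\eta>0\}$. Then
$$
[\eta v]_{\R^n}\le C\big(R^{1-s}+h\|\nabla\eta\|_{L^\infty}^s\big)|A|.
$$
\end{lemma}

\begin{proof}
Write $\delta(\eta v)=m\,\delta v+e$, with $m(x,y):=\min\{\eta(x),\eta(y)\}$. If $\eta(x)\ge\eta(y)$, then $e=v(x)\,\delta\eta$, and otherwise $e=v(y)\,\delta\eta$. Thus $|e|\le h|\delta\eta|$, and $e=0$ unless $x$ or $y$ lies in $A$. This gives $\iint|e|\,d\mu\le Ch\|\nabla\eta\|^s_{L^\infty}|A|$. Moreover, $m\,\delta v=0$ unless both points lie in $B_R$ and one of them lies in $A$. Testing \eqref{weak} with $\eta v$ and using \eqref{coerc} on these pairs, we obtain
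$$
\ell\iint m|\delta v|\,d\mu\le\iint m\,a_u\,\delta v\,d\mu+CR^{1-s}|A|\le\ell\iint|e|\,d\mu+CR^{1-s}|A|.
$$
The claim follows.
\end{proof}

\begin{prop}\label{sup}
There is $\eps_0>0$ with the following property. If $u$ is a solution in $\Omega$, $B_R\Subset\Omega$, and $|\{u>t\}\cap B_R|\le\eps_0R^n$, then $u\le t+R$ in $B_{R/2}$.
\end{prop}

\begin{proof}
For $j\ge0$, let $r_j:=(1+2^{-j})R/2$, $t_j:=t+(1-2^{-j})R$, and $y_j:=R^{-n}|\{u>t_j\}\cap B_{r_j}|$. Apply Lemma~\ref{cacc} at the level $t_j$, with $h=2^{-j-1}R$ and with $\eta=1$ in $B_{r_{j+1}}$, $\eta=0$ outside $B_{r_j}$, $|\nabla\eta|\le2^{j+2}/R$. The Sobolev inequality $\|w\|_{L^{n/(n-s)}}\le C[w]_{\R^n}$ for compactly supported $w$ \cite[Theorem~6.5]{DPV} yields
$$
y_{j+1}\le(C2^jy_j)^{\frac n{n-s}}.
$$
Since the exponent is larger than $1$, we have $y_j\to0$ if $y_0$ is small enough.
\end{proof}

\section{Existence of local minimizers. Proof of Theorem~\ref{existence}}\label{sec:exist}

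\noindent
Let $|\Omega|<\infty$, and fix a datum $\varphi$ and a number $c\in\R$. Take an increasing sequence of Lipschitz open sets $U_k\Subset\Omega$ whose union is $\Omega$. By \ref{F1}, there is a bounded minimizer $u_k$ in $U_k$ such that
\begin{equation}\label{approx}
u_k=c\ \text{ in }\Omega\setminus U_k,\qquad u_k=\max\{-k,\min\{\varphi,k\}\}\ \text{ in }\Co\Omega.
\end{equation}
Theorem~\ref{existence} is contained in the following statement. The freedom in the choice of $c$ will be used in Section~\ref{sec:uniq}.

\begin{prop}\label{limit}
A subsequence of $\{u_k\}$ converges a.e.\ to a solution in $\Omega$ with datum $\varphi$, which is locally bounded in $\Omega$.
\end{prop}

\begin{proof}
\emph{Step 1. An extended-valued limit.} If $B_{2R}\Subset\Omega$, Lemma~\ref{cacc} gives
\begin{equation}\label{slices}
\big[\min\{(u_k-t)_+,1\}\big]_{B_R}\le C_R\quad\text{for all }t\in\R\text{ and all large }k.
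\end{equation}
We use the compactness of the embedding $W^{s,1}(B_R)\subseteq L^1(B_R)$ \cite[Theorem~7.1]{DPV} for every integer $t$, together with a diagonal argument. Along a subsequence, $u_k$ converges a.e.\ to a function $u:\R^n\to[-\infty,+\infty]$ equal to $\varphi$ in $\Co\Omega$. Let
$$
P:=\{u=+\infty\}\subseteq\Omega.
$$
Letting first $k\to\infty$ and then $t\to+\infty$ in \eqref{slices}, we see by Fatou's lemma that $\chi_P\in W^{s,1}_\loc(\Omega)$.

\emph{Step 2. A Hardy inequality.} Let $v\in W^{s,1}_c(\Omega)$ be non-negative and vanish outside $P$. For large $k$, the equation for $u_k$ reads
\begin{equation}\label{split}
\iint_{P\times P}a_{u_k}\,\delta v\,d\mu+2\iint_{P\times\Co P}a_{u_k}\,v(x)\,d\mu=0.
\end{equation}
For a.e.\ $(x,y)\in P\times\Co P$ we have $u_k(x)-u_k(y)\to+\infty$, and so $a_{u_k}\to\ell$. The first integral is at least $-\ell[v]_P$. By dominated convergence,
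\begin{equation}\label{hardy}
2\iint_{P\times\Co P}v(x)\,d\mu\le[v]_P.
\end{equation}

\emph{Step 3. The limit is finite.} Choose $t\ge\max\{c,0\}$ such that $Z:=\{y\in\Co\Omega:\varphi(y)\le t\}$ has positive measure, and put $v_k:=\chi_P(u_k-t)_+$. This function vanishes outside $U_k$, and in $U_k$ it is a product of two bounded $W^{s,1}$ functions. As $L(U_k,\Co U_k)<\infty$, it belongs to $W^{s,1}_c(\Omega)$. Thus \eqref{hardy} holds for $v=v_k$, and so does \eqref{split}, by \ref{F2}. Using \eqref{coerc} on $P\times P$ and then \eqref{hardy}, we find
$$
\iint_{P\times P}a_{u_k}\,\delta v_k\,d\mu\ge\ell[v_k]_P-\lambda I|\Omega|\ge2\ell\iint_{P\times\Co P}v_k(x)\,d\mu-\lambda I|\Omega|.
$$
Hence \eqref{split} gives
$$
2\iint_{P\times\Co P}(\ell+a_{u_k})\,v_k(x)\,d\mu\le\lambda I|\Omega|.
$$
The integrand is non-negative, and $a_{u_k}(x,y)\ge0$ whenever $v_k(x)>0$ and $y\in Z$. Therefore
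$$
2\ell\int_Pv_k(x)\left(\int_ZJ(x-y)\,dy\right)dx\le\lambda I|\Omega|.
$$
Since $v_k\to+\infty$ a.e.\ in $P$, Fatou's lemma forces $|P|=0$. The same argument for $-u_k$ shows that $u$ is finite almost everywhere.

\emph{Step 4. Conclusion.} Given $B_R\Subset\Omega$, choose $t$ with $|\{|u|\ge t\}\cap B_R|<\eps_0R^n$. For large $k$, Proposition~\ref{sup} applies to $\pm u_k$, so $|u|\le t+R$ in $B_{R/2}$. Thus $u$ is locally bounded in $\Omega$. Summing the limit of \eqref{slices} over finitely many integers $t$, we get $u\in W^{s,1}_\loc(\Omega)$. Finally, \eqref{weak} passes to the limit by dominated convergence.
\end{proof}

\section{Uniqueness of local minimizers. Proof of Theorem~\ref{uniqueness}}\label{sec:uniq}

\noindent
In this section $\Omega$ is an arbitrary bounded open set.

\subsection{Comparison principle}

\begin{prop}\label{comparison}
Assume \eqref{D}. If $u_1,u_2$ are solutions in $\Omega$ and $u_1\le u_2$ in $\Co\Omega$, then $u_1\le u_2$ in $\Omega$.
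\end{prop}

\begin{proof}
Let $v:=\min\{(u_1-u_2)_+,1\}$ and $b:=a_{u_1}-a_{u_2}$. As $G$ is strictly increasing, $b\,\delta v\ge0$, and $b(x,y)>0$ if $v(x)>0$ and $y\in\Co\Omega$. Take $\eta_j$ from Lemma~\ref{cutoffs}. On $\Omega\times\Omega$ we have
$$
b\,\delta(\eta_jv)=\eta_j(x)\,b\,\delta v+v(y)\,b\,\delta\eta_j\ge-2\ell|\delta\eta_j|.
$$
Testing both equations with $\eta_jv$ and subtracting, we get $\iint_{\Omega\times\Co\Omega}b\,\eta_j(x)v(x)\,d\mu\le\ell[\eta_j]_\Omega\to0$. By Fatou's lemma, $v=0$.
\end{proof}

\subsection{A balanced exterior datum}
For $v\in W^{s,1}_c(\Omega)$ and $y\in\Co\Omega$, set
$$
\Rr v(y):=\int_\Omega v(x)J(x-y)\,dx.
$$
Note that $\int_{\Co\Omega}\Rr|v|=\int_\Omega|v|\kappa<\infty$. Our aim is the following result.

\begin{prop}\label{balanced}
For every $\eps>0$ there is a measurable $\sigma:\Co\Omega\to\{-1,1\}$ such that
$$
\left|\int_{\Co\Omega}\sigma\,\Rr v\right|\le\eps\|v\|_{W^{s,1}(\Omega)}\quad\text{for all }v\in W^{s,1}_c(\Omega).
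$$
\end{prop}

Away from $\overline\Omega$ it is enough to let $\sigma$ oscillate rapidly. The difficulty is that $\partial\Omega$ may have positive measure. For $\theta\in(0,2^{-n-1})$ and $y\in\Co\Omega$, define
$$
r_\theta(y):=\inf\big\{r>0:|\Omega\cap B_r(y)|>\theta|B_r|\big\}\in[0,+\infty].
$$
This function is upper semicontinuous. By Lebesgue's density theorem, it is positive a.e.\ in $\Co\Omega$.

\begin{lemma}
There are constants $C_*$ and $C$, depending only on $n$ and $s$, such that
\begin{equation}\label{sparse}
\int_{\{y\in\Co\Omega\,:\,2|x-y|<r_\theta(y)\}}J(x-y)\,dy\le C_*\theta^{s/n}\kappa(x)\quad\text{for all }x\in\Omega,
\end{equation}
and
\begin{equation}\label{nocancel}
\int_\Omega|v|\kappa\le2\int_{\Co\Omega}|\Rr v|+C[v]_\Omega\quad\text{for all }v\in W^{s,1}_c(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ belong to the domain of integration in \eqref{sparse}. Put $\varrho:=|x-y|$ and $\varrho':=(2^{n+1}\theta)^{1/n}\varrho\le\varrho$. Then
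$$
|\Omega\cap B_{\varrho'}(x)|\le|\Omega\cap B_{2\varrho}(y)|\le\theta|B_{2\varrho}|=\tfrac12|B_{\varrho'}|,
$$
so that $\kappa(x)\ge\frac12|B_1|(\varrho')^{-s}$. Hence $|x-y|\ge\varrho_0$, where $\varrho_0^{-s}=C\theta^{s/n}\kappa(x)$. Integrating $J$ outside $B_{\varrho_0}$ gives \eqref{sparse}.

To prove \eqref{nocancel}, fix $\theta$ with $C_*\theta^{s/n}\le1/4$ and write $r:=r_\theta$. For $y\in\Co\Omega$ and $p\in\Omega$, let
$$
N(y):=\int_{\{2|x-y|<r(y)\}}|v(x)|J(x-y)\,dx,\qquad \Gamma(p):=2\cdot3^{n+s}\int_\Omega|v(x)-v(p)|J(x-p)\,dx.
$$
By \eqref{sparse}, $\int_{\Co\Omega}N\le\frac14\int_\Omega|v|\kappa$. It therefore suffices to show that $e:=(\Rr|v|-|\Rr v|-2N)_+$ satisfies $\int_{\Co\Omega}e\le C[v]_\Omega$.

If $r(y)=+\infty$, then $e(y)=0$. Suppose that $0<r(y)<+\infty$, in which case $|\Omega\cap B_{r(y)}(y)|=\theta|B_{r(y)}|$. Take any $p\in\Omega\cap B_{r(y)}(y)$, and $\iota\in\{-1,1\}$ with $\iota v(p)\ge0$. We have
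$$
|v(x)|-\iota v(x)\le2\min\{|v(x)|,|v(x)-v(p)|\},
$$
and $|x-p|\le3|x-y|$ whenever $2|x-y|\ge r(y)$. Thus $\Rr|v|(y)-\iota\Rr v(y)\le2N(y)+\Gamma(p)$, and so $e(y)\le\Gamma(p)$.

Consequently, if $e(y)>\tau>0$ and $r(y)>0$, the set $\{\Gamma>\tau\}$ fills at least a fraction $\theta$ of a ball centered at $y$. The weak type $(1,1)$ maximal inequality gives $|\{e>\tau\}|\le C\theta^{-1}|\{\Gamma>\tau\}|$. Integrating in $\tau$, we obtain $\int_{\Co\Omega}e\le C\int_\Omega\Gamma\le C[v]_\Omega$.
\end{proof}

We now add oscillations iteratively, in the manner of convex integration.

\begin{proof}[Proof of Proposition~\ref{balanced}]
Fix a probability measure $\nu$ on $\Co\Omega$ with a positive density. For $\sigma\in L^\infty(\Co\Omega)$, let $\Delta(\sigma):=\int(1-\sigma^2)\,d\nu$. Let $\|\sigma\|_*$ be the supremum of $|\int\sigma\,\Rr v|$ over $v\in W^{s,1}_c(\Omega)$ with $\|v\|_{W^{s,1}(\Omega)}\le1$. We claim that, if $\|\sigma\|_{L^\infty}<1$ and $\eps'>0$, then there is $\sigma'$ with
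\begin{equation}\label{step}
\|\sigma'\|_{L^\infty}<1,\qquad\|\sigma'-\sigma\|_*\le\eps',\qquad\Delta(\sigma')\le\eps',\qquad\|\sigma'-\sigma\|_{L^2(\nu)}\le\sqrt{\Delta(\sigma)}+\eps'.
\end{equation}
Granting this, start from $\sigma=0$ and apply the claim successively with $\eps'=4^{-j}\eps$, $j\ge1$. The resulting sequence converges in $L^2(\nu)$ to a function $\sigma$ with $|\sigma|\le1$ and $\Delta(\sigma)=0$. Thus $|\sigma|=1$, and $\|\sigma\|_*\le\eps$ by dominated convergence along a subsequence.

To prove the claim, take a small $\gamma>0$ with $\|\sigma\|_{L^\infty}\le1-\gamma$. Choose $\theta$ with $C_*\theta^{s/n}\le\gamma/8$, and then $\varrho>0$ such that $Y:=\{r_\theta>2\varrho\}$ satisfies $\nu(Y)\ge1-\gamma$. Let $\sigma_m$ take the values $\pm(1-\gamma)$ and have the same integral as $\sigma$ on the intersection of $\Co\Omega$ with each cube of a grid of mesh $1/m$. Then $\sigma_m\to\sigma$ weakly-$*$ in $L^\infty$. Put $\tau_m:=(\sigma_m-\sigma)\chi_Y$ and
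$$
f_m(x):=\int_{Y\cap B_\varrho(x)}\tau_m(y)J(x-y)\,dy,\qquad \tilde f_m(x):=\int_{Y\setminus B_\varrho(x)}\tau_m(y)J(x-y)\,dy,
$$
so that $\int\tau_m\,\Rr v=\int_\Omega(f_m+\tilde f_m)v$. Since $J\chi_{\Co B_\varrho}\in L^1(\R^n)$, the functions $\tilde f_m$ are equicontinuous and tend to zero pointwise. Hence they tend to zero uniformly in $\Omega$.

By \eqref{sparse}, $|f_m|\le\gamma\kappa/4$. Thus \eqref{nocancel} gives
$$
\left|\int_\Omega f_mv\right|\le\frac\gamma2\int_{\Co\Omega}|\Rr v|+C\gamma[v]_\Omega.
$$
Apply the Hahn--Banach theorem to the subspace $\{(\Rr v,v)\}$ of $L^1(\Co\Omega)\times W^{s,1}_c(\Omega)$, with the seminorm on the right-hand side. We obtain $\tau'_m\in L^\infty(\Co\Omega)$ such that
$$
|\tau'_m|\le\frac\gamma2\qquad\text{and}\qquad\left|\int_\Omega f_mv-\int_{\Co\Omega}\tau_m'\,\Rr v\right|\le C\gamma[v]_\Omega\quad\text{for all }v\in W^{s,1}_c(\Omega).
$$
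Set $\sigma':=\sigma+\tau_m-\tau_m'$. Then $|\sigma'|\le1-\gamma/2$ everywhere and $|\sigma'|\ge1-3\gamma/2$ in $Y$, whence $\Delta(\sigma')\le4\gamma$. Furthermore,
$$
\|\sigma'-\sigma\|_*\le C\gamma+\|\tilde f_m\|_{L^\infty(\Omega)},\qquad\|\sigma'-\sigma\|_{L^2(\nu)}\le\|\sigma_m-\sigma\|_{L^2(\nu)}+\gamma/2.
$$
Since $\|\sigma_m-\sigma\|^2_{L^2(\nu)}\to\int((1-\gamma)^2-\sigma^2)\,d\nu\le\Delta(\sigma)$, we get \eqref{step} for $\gamma$ small and $m$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{uniqueness}}
Theorem~\ref{existence} and Proposition~\ref{comparison} give $(i)\Rightarrow(ii)$, and $(ii)\Rightarrow(iii)$ is trivial. The statements on $\Ha^{n-s}(\partial\Omega)$ are Lemma~\ref{hausdorff}. It remains to disprove $(iii)$ when \eqref{D} fails.

In that case \eqref{poinc} holds for some $C_P$. Take $\sigma$ from Proposition~\ref{balanced} with $\eps=1/(8C_P)$. Fix $c>C_1:=2C_P\lambda I/\ell$, and let $\varphi:=T\sigma$ with $T>c$ to be chosen. Consider the functions $u_k$ of \eqref{approx} for $k\ge T$. If $x\in\Omega$ and $u_k(x)<c$, then \eqref{satur} gives
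$$
\int_{\Co\Omega}a_{u_k}(x,y)J(x-y)\,dy\le-\ell\int_{\Co\Omega}\sigma(y)J(x-y)\,dy+C(T-c)^{-s}.
$$
We test the equation for $u_k$ with $v:=\chi_\Omega(c-u_k)_+$, which vanishes outside $U_k$. By \eqref{coerc}, applied to $-u_k$,
$$
\ell[v]_\Omega-\lambda I|\Omega|\le2\iint_{\Omega\times\Co\Omega}a_{u_k}v(x)\,d\mu\le2\big(\ell\eps+C(T-c)^{-s}\big)\|v\|_{W^{s,1}(\Omega)}.
$$
Choose $T$ so that $C(T-c)^{-s}\le\ell\eps$. By \eqref{poinc}, the right-hand side is then at most $\ell[v]_\Omega/2$, and hence $\|v\|_{L^1}\le C_1|\Omega|$.

Proposition~\ref{limit} and Fatou's lemma now yield a solution $u^+$ with datum $\varphi$ and $\int_\Omega(c-u^+)_+\le C_1|\Omega|$. Symmetrically, using $-c$ in \eqref{approx}, we get a solution $u^-$ with the same datum and $\int_\Omega(c+u^-)_+\le C_1|\Omega|$. Since $(c-t)_++(c+t)_+\ge2c>2C_1$ for all $t\in\R$, the two solutions are different. \qed

\section{Minimizers of $\Per_s$. Proof of Theorem~\ref{geometric}}\label{sec:geom}

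\noindent
Let $g=g_s$ and let $u$ be the solution with datum $\varphi$. By \ref{F3}, $u$ is smooth in $\Omega$ and $\Sg_u$ is locally $s$-minimal in $\Omega^\infty$. We write $X=(x,z)$, $Y=(y,\zeta)$, and $K(X):=|X|^{-n-1-s}$.

\subsection{Uniqueness among all sets}
Let $E$ be locally $s$-minimal in $\Omega^\infty$. Comparison with $E\setminus A$ gives
\begin{equation}\label{submin}
\Ll(A,\Co E)<\infty\quad\text{and}\quad\Ll(A,\Co E)\le\Ll(A,E\setminus A)\qquad\text{for all }A\subseteq E\text{ with }A\Subset\Omega^\infty.
\end{equation}
The same holds with $\Co E$ in place of $E$. Assume that $E$ has the datum of the theorem. We will prove that $E\subseteq\Sg_u$. The opposite inclusion follows by taking complements and reflecting in $z$.

For $W\subseteq\Omega^\infty$, set $\langle\xi\rangle_W:=\iint_{W\times W}|\xi(X)-\xi(Y)|K(X-Y)\,dX\,dY$. We use cutoffs $\xi(X)=\eta_j(x)\vartheta(z)$, with $\eta_j$ from Lemma~\ref{cutoffs} and $\vartheta:\R\to[0,1]$ Lipschitz with compact support. By scaling,
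\begin{equation}\label{vertical}
\int_\R K(x,h)\,dh=CJ(x),\qquad\int_\R|h|K(x,h)\,dh=C|x|^{1-n-s}.
\end{equation}
Using also that $\|\vartheta(\cdot+h)-\vartheta\|_{L^1}\le|h|\|\vartheta'\|_{L^1}$, we deduce
\begin{equation}\label{product}
\langle\xi\rangle_W\le C\|\vartheta\|_{L^1}[\eta_j]_\Omega+\langle\vartheta\rangle_W,\qquad\langle\vartheta\rangle_{\Omega^\infty}\le C\|\vartheta'\|_{L^1}.
\end{equation}
Here and in the rest of the subsection, constants depend only on $n$, $s$, and $\Omega$.

\emph{Step 1. The set $E$ is sparse at large heights.} We claim that
\begin{equation}\label{thin}
\limsup_{M\to+\infty}\big|E\cap\big(\Omega\times(M-2R,M+2R)\big)\big|\le C\quad\text{for every }R\ge1.
\end{equation}
Take $\vartheta(z):=\min\{1,(2R+1-|z-M|)_+\}$ and let $S:=E\setminus\Omega^\infty$. Since $\Omega$ is bounded, there is $c_0>0$ such that $\Ll(A,\Co\Omega^\infty)\ge c_0|A|$ for all $A\subseteq\Omega^\infty$. For $A=E\cap\{\xi>\tau\}$ with $\tau\in(0,1)$, inequality \eqref{submin} gives
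$$
c_0|A|\le\Ll(A,\Co E)+\Ll(A,S)\le\Ll\big(A,(E\cap\Omega^\infty)\setminus A\big)+2\Ll(A,S).
$$
Integrating in $\tau$ and using \eqref{product}, we get
$$
c_0\int_E\xi\le C\big(R[\eta_j]_\Omega+1\big)+2\int_{\Omega^\infty}\int_S\xi(X)K(X-Y)\,dY\,dX.
$$
As $M\to+\infty$, the sets $S-Me_{n+1}$ decrease to the empty set, because $\varphi$ is finite. Since $\eta_j$ has compact support in $\Omega$, the last integral tends to zero by dominated convergence. So the left-hand side of \eqref{thin} is at most $C(R[\eta_j]_\Omega+1)+4R\|1-\eta_j\|_{L^1(\Omega)}$. Letting $j\to\infty$ proves \eqref{thin}.

\emph{Step 2. Comparison with a translate.} Fix $t>0$, and set $F:=\Sg_{u+t}$ and $W:=E\setminus F\subseteq\Omega^\infty$. For $A\subseteq W$ with $A\Subset\Omega^\infty$, apply \eqref{submin} to $E$ and to $\Co F$:
\begin{align*}
\Ll(A,F\setminus E)+\Ll(A,\Co E\cap\Co F)&\le\Ll(A,E\cap F)+\Ll(A,W\setminus A),\\
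\Ll(A,F\setminus E)+\Ll(A,E\cap F)&\le\Ll(A,\Co E\cap\Co F)+\Ll(A,W\setminus A).
\end{align*}
The left-hand sides are finite, so adding gives $\Ll(A,F\setminus E)\le\Ll(A,W\setminus A)$. The function $\omega(X):=\int_{F\setminus E}K(X-Y)\,dY$ is positive, since $F\setminus E$ has positive measure outside $\Omega^\infty$. We take $A=W\cap\{\xi>\tau\}$, integrate in $\tau$, and let $j\to\infty$. By \eqref{product} and Fatou's lemma,
\begin{equation}\label{twosets}
2\int_W\vartheta(z)\,\omega(X)\,dX\le\langle\vartheta\rangle_W.
\end{equation}

Let $\beta$ equal $0$ on $(-\infty,-R]$, equal $1$ on $[R,+\infty)$, and be affine on $[-R,R]$. For $X\in\Omega^\infty$ we have
$$
\int_{\Omega^\infty}|\beta(z)-\beta(\zeta)|K(X-Y)\,dY\le
\begin{cases}C/R&\text{if }|z|<2R,\\ C|z|^{-n-s}&\text{if }|z|\ge2R.\end{cases}
$$
The first bound follows from \eqref{vertical}. The second holds because the integrand then vanishes for $|z-\zeta|<|z|/2$. For $M>R$, the choice $\vartheta(z):=\beta(z+M)-\beta(z-M)$ therefore gives
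$$
\langle\vartheta\rangle_W\le\frac CR\Big(|W\cap\{|z-M|<2R\}|+|W\cap\{|z+M|<2R\}|\Big)+CR^{1-n-s}.
$$
The first measure is controlled by \eqref{thin}. The second is at most $4R|\Omega\cap\{u<2R-M\}|$, which tends to zero as $M\to+\infty$. Since $\vartheta\to1$ in this limit, \eqref{twosets} yields $\int_W\omega\le C(R^{-1}+R^{1-n-s})$. Letting $R\to+\infty$, we get $|W|=0$. As $t>0$ was arbitrary, $E\subseteq\Sg_u$.

\subsection{Boundedness}\label{sub:bounded}
Assume that $\partial\Omega$ is of class $C^{1,\alpha}$ with $\alpha\in(s,1]$. By symmetry, it suffices to bound $u$ from above. We slide a convex body down onto the graph. Balls are used in a similar way in \cite[Section~3]{DSV} and, for classical capillary surfaces, by Concus \& Finn \cite{CF}.

Write $x=(x',x_n)$, and let
$$
\Q:=\varrho\,\big\{(x,z):|x'|^{1+\alpha}+x_n^2+z^2<1\big\},
$$
with projection $Q\Subset B_{2\varrho}$ on $\R^n$. If $\varrho$ is small enough, every $x\in\Omega$ lies in a congruent copy of $Q$ compactly contained in $\Omega$. This is clear if $d:=\dist(x,\partial\Omega)>2\varrho$. Otherwise, choose coordinates in which a nearest boundary point is $0$ and $x=de_n$. Then $\Omega\supseteq B_{r_0}\cap\{y_n>C|y'|^{1+\alpha}\}$, with $r_0$ and $C$ depending only on $\Omega$. The copy $Q+(\varrho+d/2)e_n$ contains $x$, and its closure lies in
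$$
B_{4\varrho}\cap\big\{y_n\ge d/2+\varrho^{-\alpha}|y'|^{1+\alpha}/2\big\}.
$$
This set is contained in $\Omega$ for small $\varrho$, which we now fix.

The set $\Q$ is bounded, convex, and of class $C^{1,\alpha}$. Near each boundary point $X$, it differs from its tangent half-space only at points $Y$ within distance $C|X-Y|^{1+\alpha}$ of the tangent plane. Since $\alpha>s$, it follows that $H_s[\Q]\le C_\Q$ on $\partial\Q$ for some constant $C_\Q$. Denote balls of $\R^{n+1}$ by $\mathcal B$. Choose $\eps>0$, and then $T$, such that
$$
\tfrac12|\mathcal B_1|\eps^{-s}>C_\Q\qquad\text{and}\qquad2\eps\,|\Omega_\eps\cap\{u>T-\eps\}|\le\tfrac14|\mathcal B_\eps|.
$$
The choice of $T$ only uses that $u$ is finite a.e.\ in the bounded set $\Omega_\eps$.

Let $Q'\Subset\Omega$ be a copy of $Q$. Lower the corresponding copy of $\Q$ from $z=+\infty$ to the first position $\Q'$ in which it touches the graph of $u$, say at $X=(x,u(x))$ with $x\in\overline{Q'}$. Then $\Q'\cap\Sg_u=\varnothing$, and by \ref{F3},
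$$
2\int_{\Co(\Sg_u\cup\Q')}K(X-Y)\,dY=H_s[\Sg_u](X)+H_s[\Q'](X)\le C_\Q.
$$
By convexity, $\Q'$ fills at most half of $\mathcal B_\eps(X)$. If $u(x)\ge T$, then $\Sg_u$ fills at most a quarter of it, and the left-hand side is at least $\frac12|\mathcal B_1|\eps^{-s}$. This is a contradiction. Hence $u(x)<T$, and so $u\le T+\varrho$ in $Q'$. Since these copies cover $\Omega$, the proof of Theorem~\ref{geometric} is complete. \qed

\section{Minimizers in the whole of $\Omega$. Proof of Theorem~\ref{global}}\label{sec:global}

\noindent
We return to a general $g$, and let $\Omega$ be bounded and Lipschitz. Then \eqref{D} holds by Lemma~\ref{hausdorff}, and $\kappa\in L^q(\Omega)$ for $1\le q<1/s$. Let $u$ be the unique solution with datum $\varphi$. By \ref{F2}, a minimizer in $\W^s_\varphi(\Omega)$ exists if and only if $u\in W^{s,1}(\Omega)$, and it then equals $u$. In particular, $(i)\Rightarrow(ii)$.

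\subsection{Sufficient conditions for finite energy}
For integers $t\ge0$, set
$$
A_t:=\Omega\cap\{u>t\},\qquad v_t:=\chi_\Omega\min\{(u-t)_+,1\},\qquad\kappa_t(x):=\int_{\Co\Omega\cap\{\varphi>t\}}J(x-y)\,dy.
$$
Since $u_+=\sum_tv_t$ in $\Omega$, and $u_-$ can be treated symmetrically, we have $u\in W^{s,1}(\Omega)$ once we prove that
\begin{equation}\label{sum}
\sum_t\big(|A_t|+[v_t]_\Omega\big)<\infty.
\end{equation}
Test \eqref{weak} with $\eta_jv_t$. As $a_u(x,y)\ge0$ when $u(x)>t\ge\varphi(y)$, we get
$$
\iint_{\Omega\times\Omega}\eta_j(x)\,a_u\,\delta v_t\,d\mu\le\ell[\eta_j]_\Omega+2\ell\int_\Omega v_t\kappa_t.
$$
We let $j\to\infty$ using Fatou's lemma, and apply \eqref{coerc} on the pairs with a point in $A_t$. This gives
\begin{equation}\label{level}
[v_t]_\Omega\le C|A_t|+2\int_\Omega v_t\kappa_t<\infty.
\end{equation}

\emph{Assume first \eqref{curv}.} By the coarea formula, $2\int_\Omega v_t\kappa\le[v_t]_\Omega+2C_0|A_t|$. Together with \eqref{level}, this gives
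$$
\int_{A_{t+1}}(\kappa-\kappa_t)\le\int_\Omega v_t(\kappa-\kappa_t)\le C|A_t|.
$$
Fix a small $\varrho>0$. Since $u$ is locally bounded, for large $t$ every $x\in A_t$ lies within distance $\varrho$ of $\partial\Omega$. So $|B_{2\varrho}(x)\setminus\Omega|\ge c\varrho^n$, with $c>0$ depending only on $\Omega$. For large $t$ we also have $|\{\varphi>t\}\cap\Omega_{2\varrho}\setminus\Omega|\le c\varrho^n/2$. Hence $\kappa-\kappa_t\ge c'\varrho^{-s}$ in $A_t$. Taking $\varrho$ small enough, we find that $|A_{t+1}|\le|A_t|/2$ for all large $t$. For $q\in(1,1/s)$, H\"older's inequality and \eqref{level} give $[v_t]_\Omega\le C|A_t|^{1-1/q}$, and \eqref{sum} follows. This proves $(iii)\Rightarrow(i)$.

\emph{Assume instead \eqref{tail} for some $r>0$.} The numbers $b_t:=L(\Omega,\{\varphi>t\}\cap\Omega_r\setminus\Omega)$ are then summable, and \eqref{level} gives
$$
2L(A_{t+1},\Omega\setminus A_t)\le[v_t]_\Omega\le C(1+r^{-s})|A_t|+2b_t.
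$$
For $x\in\Omega$ and $\varrho\le1$, we have $\int_{\Omega\setminus A_t}J(x-y)\,dy\ge(c\varrho^n-|A_t|)\varrho^{-n-s}$. Since $|A_t|\to0$, this integral tends to $+\infty$ with $t$, uniformly in $x$. Thus $|A_{t+1}|\le|A_t|/2+b_t$ for large $t$. Hence $\sum_t|A_t|<\infty$, and \eqref{sum} follows again. This proves the last assertion of the theorem.

\subsection{Necessity of the curvature bound}
Suppose that $(iii)$ fails, and let $D_j:=\Omega_{1/j}\setminus\overline\Omega$ for $j\ge1$. For every $A\subseteq\Omega$ we have $L(A,\Co\Omega_{1/j})\le C_2j^s|A|$, with $C_2=C_2(n,s)$. Since \eqref{curv} is false for $C_0=2C_2j^s$, there is $E_j\subseteq\Omega$ such that
$$
\gamma_j:=L(E_j,D_j)-L\big(E_j,\Co(E_j\cup D_j)\big)>0.
$$
Both terms are finite, so $\chi_{E_j}\in\W^s_0(\Omega)$. As $\kappa\in L^1(\Omega)$, there is $m_j>0$ such that $\int_A\kappa<\gamma_j/4$ whenever $|A|<m_j$. Choose $T_j\ge j/m_j$ so large that $C|\Omega|T_j^{-s}\le\ell\gamma_j/2$, with $C$ as in \eqref{satur}. Define
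$$
\varphi:=\sum_j2T_j\chi_{D_j}.
$$
This is a datum, since each point belongs to finitely many sets $D_j$.

By \ref{F2}, the corresponding solution satisfies $\iint_{E_j\times\Co E_j}a_u\,d\mu=0$. As $|a_u|\le\ell$, this gives the first inequality in
$$
\ell\gamma_j\le\iint_{E_j\times D_j}(\ell+a_u)\,d\mu\le C|\Omega|T_j^{-s}+2\ell\int_{\Omega\cap\{u>T_j\}}\kappa.
$$
The second follows by using \eqref{satur} at the points where $u(x)\le T_j$. Hence the last integral is at least $\gamma_j/4$, and so $|\Omega\cap\{u>T_j\}|\ge m_j$. Therefore $\int_\Omega|u|\ge j$ for every $j$, and $(ii)$ fails. The equivalence of $(i)$, $(ii)$, and $(iii)$ is proved.

\subsection{The regularity threshold}
If $\partial\Omega$ is of class $C^{1,\alpha}$ with $\alpha>s$, then $(ii)$ holds for $g=g_s$ by Subsection~\ref{sub:bounded}. So $(iii)$ holds. Since $(iii)$ does not involve $g$, all three statements hold for every $g$.

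Finally, let $n\ge2$ and suppose that
\begin{equation}\label{tip}
\Omega\subseteq\{x_n>0\},\qquad\overline\Omega\cap\{x_n=0\}=\{0\},\qquad\int_{\{y_n>0\}\setminus\Omega}J(y)\,dy=+\infty.
\end{equation}
Let $H:=\{x_n>\eps\}$ and $A:=\Omega\setminus H$. Half-spaces of $\R^n$ are locally $s$-minimal, by \ref{F3} applied to a constant function on $\R^{n-1}$. So the $n$-dimensional version of \eqref{submin} gives $L(A,\Co H\setminus A)\ge L(A,H)\ge L(A,\Omega\setminus A)$, the last two terms being finite. Consequently,
$$
L(A,\Co\Omega)-L(A,\Omega\setminus A)\ge L(A,H\setminus\Omega)\ge|A|\inf_{x\in A}\int_{H\setminus\Omega}J(x-y)\,dy.
$$
As $\eps\to0$, the set $A$ shrinks to the origin, and the infimum diverges by Fatou's lemma. Thus \eqref{curv} fails.

A suitably rotated cube with a vertex at $0$ satisfies \eqref{tip}, because $\{y_n>0\}\setminus\Omega$ contains an open cone with vertex $0$. So does the convex $C^{1,s}$ set $\{|x'|^{1+s}+(x_n-1)^2<1\}$. Indeed, its complement contains $\{0<y_n<|y'|^{1+s}/2\}$, over which the integral of $J$ diverges like $\int_0^1dr/r$. This completes the proof of Theorem~\ref{global}. \qed

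\end{document}
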